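\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textsc{A Short Proof of Ultraviolet Triviality for}\\
\textsc{the Spinless, One-Particle Yukawa Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deckert and Pizzo proved by multi-scale perturbation theory that the mass shell of a relativistic nucleon coupled weakly to massive scalar mesons becomes flat, up to an error $\mathcal{O}(|g|^{1/2})$ in the coupling constant $g$, when the ultraviolet cut-off $\Lambda$ is removed. We give a short proof that uses no expansion. It rests on a pointwise lower bound for the ground state, on Hardy's inequality, and on the variational principle. The argument works for every $g\neq0$ and also removes the error term: the effective velocity is bounded by a negative power of $\Lambda$, uniformly in the bare nucleon mass. The linear divergence of the self-energy is obtained along the way.
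\end{abstract}

\tableofcontents

\section{Introduction and Definition of the Model}

In Yukawa's theory nucleons interact by exchanging massive mesons. If spin and pair creation are discarded and a single nucleon is kept, what remains is a particle of kinetic energy $\sqrt{p^2+m^2}$ coupled linearly to a scalar field. In three dimensions the coupling needs an ultraviolet cut-off $\Lambda$. One may ask whether the bare mass $m$ and an additive constant can be tuned so that the nucleon still propagates as $\Lambda\to\infty$.

Deckert and Pizzo \cite{DP} showed that this is essentially impossible. For small coupling constant $g$ and small total momentum they found a self-energy of order $-g^2\Lambda$. Their main theorem says that the effective velocity is at most $\mathcal{O}(|g|^{1/2})$ in the limit, however $m$ depends on $\Lambda$. The proof cuts the interaction into thin momentum shells, builds the ground state by iterated analytic perturbation theory \cite{Pi}, and re-expands the velocity shell by shell.

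The present paper has two aims:
\begin{enumerate}
\item To prove both results of \cite{DP} directly, with no slicing and no perturbation series.
\item To show that the same argument applies to every $g\neq0$ and gives a velocity that tends to zero as $\Lambda\to\infty$.
\end{enumerate}
No statement of \cite{DP} is used in the proofs.

\paragraph{Definition of the Model.}
Let $\F=\F(L^2(\R^3))$ be the boson Fock space with vacuum $\Omega$. A vector $u\in\F$ is a sequence of symmetric functions $u^{(n)}$, and the annihilation operator acts by
\[
(b(k)u)^{(n)}(k_1,\dots,k_n)=\sqrt{n+1}\;u^{(n+1)}(k,k_1,\dots,k_n).
\]
The dispersion relations and the form factor are
\[
T(p):=\sqrt{p^2+m^2},\qquad \omega(k):=\sqrt{k^2+\mu^2},\qquad
v(k):=\frac{\mathbf 1_{\{\kappa\le|k|<\Lambda\}}}{(2\pi)^{3/2}\sqrt{2\omega(k)}} .
\]
The field energy $H^f$, the field momentum $P^f$ and the number operator $\N$ multiply $u^{(n)}$ by $\sum_j\omega(k_j)$, $\sum_j k_j$ and $n$, respectively. The model is translation invariant, and its Hamiltonian at total momentum $P\in\R^3$ is
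\begin{equation}\label{eq:H}
H_P:=T_P+H^f+g\Phi,\qquad T_P:=T(P-P^f),\qquad \Phi:=\int dk\,v(k)\big(b(k)+b^*(k)\big).
\end{equation}
We write $E_P:=\inf\spec(H_P)$. Throughout, the \textbf{model parameters} are
\[
m>0,\qquad \mu>1,\qquad g\in\R\setminus\{0\},\qquad 0<\kappa\le1<\Lambda<\infty .
\]
The results concern $|P|<\frac12$, which covers the momentum range of \cite{DP}. Conjugation by $(-1)^{\N}$ reverses the sign of $g$. We therefore assume $g<0$, so that the interaction is $-|g|\Phi$.

\medskip
Models of this kind with softer form factors were renormalized by Eckmann \cite{Ec} and Fr\"ohlich \cite{Fr74}. In two space dimensions the model \eqref{eq:H} itself is renormalizable; see \cite{HM} and the references there. For electrons coupled to photons, the self-energy is studied in \cite{LL}, and an obstruction to mass renormalization is the subject of the recent preprint \cite{Fu}. We know of no proof of the flatness theorem other than the one in \cite{DP}.

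Several of our tools are borrowed. Positivity arguments and the pull-through formula go back, in this context, to Gross \cite{Gr} and Fr\"ohlich \cite{Fr73,Fr74}; see also \cite{Mo}. Upper bounds of product form on the ground state wave functions are well known \cite{Fr73,DyP}, whereas here a lower bound does the work. Lemma~\ref{lem:void} is an instance of the comparison of a point process with a Poisson process through its conditional intensity \cite{GK}. The boson number distribution and the vacuum overlap in related models are studied in \cite{BHLMS,Po,SO}. Differentiating the pull-through formula in $k$ is familiar from \cite{GLL}, and using the ground state at one momentum as a trial state at another is the usual way to bound an effective mass from below. Finally, two insights come from \cite{DP}: the loss of vacuum overlap on each scale produces the power of $\Lambda$, and integration over a meson momentum controls $T_P^{-1}$ uniformly in $m$.

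\paragraph{Notation.}
\begin{enumerate}
\item For $u,w\in\F$ we write $u\ge w$ if $u^{(n)}\ge w^{(n)}$ almost everywhere for all $n$. The vector $|u|$ has components $|u^{(n)}|$. Inequalities between operators are meant in the sense of quadratic forms.
\item $\Pi_r$ multiplies $u^{(n)}$ by the indicator function of $\{|k_1|,\dots,|k_n|\le r\}$. In particular $\Pi_0$ is the projection onto $\Omega$.
\item $V(P):=(\nabla T)(P-P^f)$ is the velocity operator. It is multiplication by a vector of length at most one.
\item We abbreviate
\[
I:=\int dk\,\frac{v(k)^2}{\omega(k)},\qquad c_1:=\frac{1}{16\pi^2(1+\mu^2)^{3/2}},\qquad \beta:=\min\Big\{c_1g^2,\frac12\Big\}.
\]
\end{enumerate}

\section{Strategy and Main Results}

Let $\Psi_P\ge0$ be the normalized ground state of $H_P$. We never compute the effective velocity $\nabla E_P$. Instead we bound the curvature of the mass shell from above, and use that $E_P$ is even and smallest at $P=0$. There are three steps.
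\begin{enumerate}
\item Since $T$ is Lipschitz with constant one, positivity gives the pointwise inequality
\[
b(k)\Psi_P\ge \frac{|g|v(k)}{2\omega(k)}\,\Psi_P .
\]
The square of the factor on the right behaves like $g^2|k|^{-3}$, whose integral diverges logarithmically. As a result, the probability that $\Psi_P$ has no meson above momentum $r\ge1$ is at most $(r/\Lambda)^\beta$ (Lemma~\ref{lem:void}).
\item If mesons are present, the nucleon momentum $P-P^f$ is spread out. Hardy's inequality in the momentum of the hardest meson shows that these states contribute at most $2g^2\Lambda^{-\beta/2}$ to the expectation of $T_P^{-1}$ (Lemma~\ref{lem:hardy}).
\item The Hessian of $T$ is at most $1/T$. Three applications of the variational principle turn the two estimates into a bound on $\nabla E_P$.
\end{enumerate}
We rely on two standard facts, neither of which involves any uniformity in $\Lambda$.

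\begin{prop}\label{prop:basic}
For every $P\in\R^3$ the operator $H_P$ is self-adjoint on $D(H^f)$ and bounded below, and $E_P$ depends only on $|P|$. For $u$ in the form domain,
\begin{equation}\label{eq:BD}
\langle |u|,H_P|u|\rangle\le\langle u,H_Pu\rangle .
\end{equation}
If $z<E_P$ and $u\ge0$, then $(H_P-z)^{-1}u\ge0$.
\end{prop}

Indeed, $T_P+H^f$ is a multiplication operator with domain $D(H^f)$, the operator $\Phi$ is infinitesimally bounded with respect to it, and $v$ and $\omega$ are radial. Inequality \eqref{eq:BD} holds because $v\ge0$ and $g<0$. The last claim follows from \eqref{eq:BD} by the Beurling--Deny criterion \cite[Theorem XIII.50]{RS}.

\begin{thm}[Gross \cite{Gr}]\label{thm:gross}
$E_P\ge E_0$ for all $P\in\R^3$.
\end{thm}

This is also an input of \cite{DP}. We recall the reason. The function $e^{-tT(p)}$ is the Fourier transform of a probability measure. In the Schr\"odinger representation of the field, which is not used elsewhere in this paper, $e^{iP^f\cdot x}$ and $e^{-t(H^f+g\Phi)}$ preserve positivity. Trotter's formula then gives $|e^{-tH_P}u|\le e^{-tH_0}|u|$ in that representation.

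\medskip
\noindent\textbf{Main Results.} The first result determines the order of the self-energy.

\begin{thm}\label{thm:energy}
For $|P|<\frac12$,
\[
\sqrt{P^2+m^2}-\frac{g^2(\Lambda-\kappa)}{2\pi^2}\;\le\; E_P\;\le\;\sqrt{P^2+m^2}-\frac{g^2(\Lambda-\kappa)}{16\pi^2(1+4\mu^2)} .
\]
\end{thm}

The proof is at the end of Section~\ref{sec:states}. The second and principal result is proved in Section~\ref{sec:velocity}.

\begin{thm}\label{thm:velocity}
For $|P|<\frac12$ the energy $E_P$ is differentiable in $P$, and
\begin{equation}\label{eq:main}
|\nabla E_P|\le\Lambda^{-\beta}\,\frac{|P|}{\sqrt{P^2+m^2}}+2g^2\Lambda^{-\beta/2}\,|P| .
\end{equation}
\end{thm}

If $|g|\le1$, then $\beta=c_1g^2$ and the last term is at most $|g|^{1/2}$. Hence
\begin{equation}\label{eq:DP}
\Big|\frac{\partial E_P}{\partial P_i}\Big|\le\Lambda^{-g^2c_1}\frac{|P|}{\sqrt{P^2+m^2}}+|g|^{1/2},\qquad i=1,2,3,
\end{equation}
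which is the main theorem of \cite{DP}. Moreover, for every $g\neq0$,
\[
\sup_{m>0,\;|P|<1/2}|\nabla E_P|\le(1+g^2)\,\Lambda^{-\beta/2}\longrightarrow0\qquad(\Lambda\to\infty).
\]
Thus the mass shell becomes exactly flat in this region, for any choice of $m=m(\Lambda)>0$.

\begin{rem}
Three details matter when comparing with \cite{DP}.

(a) There, \eqref{eq:DP} is stated for the ground state energy $E_{P,N}$ of $H_P$ restricted to the Fock space over $\{|k|\ge\kappa\}$, with $\kappa=1$ and with a $\limsup$ over a slicing parameter. By \eqref{eq:pull} below, $\Psi_P$ lies in that subspace. So $E_{P,N}=E_P$ for every slicing.

(b) The constants called universal in \cite{DP} must be understood at fixed $\mu$, since by Theorem~\ref{thm:energy} and its proof the effect of the interaction disappears as $\mu\to\infty$. Ours are independent of $m$, $g$, $P$, $\kappa$ and $\Lambda$.

(c) The energy bounds in \cite{DP} are printed with $\Lambda$ in place of $\Lambda-\kappa$. Up to constants the two versions agree if $\Lambda\ge2$, or if $\kappa<1$ is fixed. For $\kappa=1$ and $\Lambda\downarrow1$ only the version with $\Lambda-\kappa$ can hold, and it is the one that the summation in \cite{DP} produces.
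\end{rem}

\section{Construction of the One-Particle States}\label{sec:states}

We start with two elementary bounds. Completing the square gives
\begin{equation}\label{eq:square}
\tfrac12H^f-|g|\Phi\ge-2g^2I .
\end{equation}
Next, $\|T_P-T_0\|\le|P|$ implies $E_P\le E_0+|P|$. By Theorem~\ref{thm:gross} we get $E_{P-k}\ge E_P-|P|$ for all $k$. For $|P|<\frac12$ we have $|P|\le\omega(k)/2$, and therefore
\begin{equation}\label{eq:R}
R_k:=\big(H_{P-k}+\omega(k)-E_P\big)^{-1}\quad\text{exists, and}\quad \|R_k\|\le\frac{2}{\omega(k)}\qquad(k\in\R^3).
\end{equation}
By Proposition~\ref{prop:basic}, $R_k$ preserves positivity.

The existence of a ground state at fixed cut-off is classical \cite{Fr74,Mo}. For completeness we include the usual discretization argument, which goes back to Glimm and Jaffe \cite{GJ}.

\begin{lem}\label{lem:exist}
For $|P|<\frac12$, $E_P$ is an isolated eigenvalue of $H_P$.
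\end{lem}

\begin{proof}
Since $E_P<E_0+\mu$, it suffices to show that $\inf\spec_{\rm ess}(H_P)\ge E_0+\mu$. Tile $\R^3$ by cubes of diameter $\eps$, and let $k_\eps$ be the center of the cube containing $k$. Let $h_\eps\subset L^2(\R^3)$ consist of the functions that are constant on each cube, and let $v_\eps$ be the projection of $v$ onto $h_\eps$. Define $H_Q^\eps$ by using $k_\eps$, $\omega(k_\eps)$, $v_\eps$ in place of $k$, $\omega(k)$, $v$. Since $T$ and $\omega$ are $1$-Lipschitz, and by \eqref{eq:square} and Theorem~\ref{thm:gross},
\begin{equation}\label{eq:disc}
\pm(H_Q-H^\eps_Q)\le\big(2\eps+|g|\,\|v-v_\eps\|\big)(\N+1)\le\delta_\eps\,(H_Q-E_0+1),
\end{equation}
where $\delta_\eps$ does not depend on $Q$ and tends to $0$ with $\eps$. For small $\eps$ this gives $H^\eps_Q\ge E_0-\delta_\eps$ for all $Q$.

On $\F=\F(h_\eps)\otimes\F(h_\eps^\perp)$, the operator $H_P^\eps$ is a direct sum of operators
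\[
H^\eps_{P-q_1-\dots-q_n}\big|_{\F(h_\eps)}+\omega(q_1)+\dots+\omega(q_n),
\]
where the cube centers $q_j$ are the momenta of the $n$ mesons in the second factor. The single summand with $n=0$ has compact resolvent, because the discretized field energy has compact resolvent on $\F(h_\eps)$. All other summands are at least $E_0-\delta_\eps+\mu$. Hence $\inf\spec_{\rm ess}(H^\eps_P)\ge E_0-\delta_\eps+\mu$. Now use \eqref{eq:disc} and the min-max principle, and let $\eps\to0$.
\end{proof}

The next lemma replaces the expansion formulas of \cite{DP}.

\begin{lem}\label{lem:pointwise}
Let $|P|<\frac12$ and let $\Psi\ge0$ be a ground state of $H_P$. For almost every $k$,
\begin{equation}\label{eq:pull}
b(k)\Psi=|g|v(k)R_k\Psi
\end{equation}
and
\begin{equation}\label{eq:pointwise}
\frac{|g|v(k)}{\omega(k)+|k|}\,\Psi\;\le\; b(k)\Psi\;\le\;\frac{|g|v(k)}{\omega(k)-|k|}\,\Psi .
\end{equation}
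\end{lem}

\begin{proof}
Setting one argument equal to $k$ in each component of $H_P\Psi=E_P\Psi$ gives
\[
\big(H_{P-k}+\omega(k)-E_P\big)b(k)\Psi=|g|v(k)\Psi
\]
componentwise. As $\Psi\in D(H^f)$, we have $b(k)\Psi\in\F$ for almost every $k$. Compactly supported vectors with finitely many mesons form a core for $H_{P-k}$, so the identity holds in the operator sense. This is \eqref{eq:pull}.

The eigenvalue equation also gives
\[
\big(H_{P-k}+\omega(k)-E_P\big)\Psi=\big(\omega(k)+T_{P-k}-T_P\big)\Psi .
\]
Here $T_{P-k}-T_P$ is multiplication by a function of modulus at most $|k|$. Since $\Psi\ge0$, the right-hand side lies pointwise between $(\omega(k)-|k|)\Psi$ and $(\omega(k)+|k|)\Psi$. Applying $R_k$, which preserves positivity, we obtain
\[
(\omega(k)-|k|)R_k\Psi\le\Psi\le(\omega(k)+|k|)R_k\Psi .
\]
Together with \eqref{eq:pull} this proves \eqref{eq:pointwise}.
\end{proof}

\begin{thm}\label{thm:ground}
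For $|P|<\frac12$ the eigenvalue $E_P$ is isolated and simple. It has a normalized eigenvector $\Psi_P\ge0$ with $\Psi_P^{(0)}>0$, and for almost every $k$
\begin{equation}\label{eq:lower}
b(k)\Psi_P\ge f(k)\Psi_P,\qquad f(k):=\frac{|g|v(k)}{2\omega(k)} .
\end{equation}
\end{thm}

\begin{proof}
If $u$ is a ground state, then so is $|u|$, by \eqref{eq:BD}. If $u^{(0)}=0$, the upper bound in \eqref{eq:pointwise}, applied to $|u|$, shows by induction on $n$ that all $u^{(n)}$ vanish. So no ground state is orthogonal to $\Omega$, and the eigenspace given by Lemma~\ref{lem:exist} is one-dimensional. Finally, \eqref{eq:lower} follows from \eqref{eq:pointwise} and $|k|\le\omega(k)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:energy}}]
By \eqref{eq:lower}, the vacuum component of the eigenvalue equation satisfies
\[
\big(T(P)-E_P\big)\Psi_P^{(0)}=|g|\int dk\,v(k)\Psi_P^{(1)}(k)\ge\tfrac12g^2I\,\Psi_P^{(0)} .
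\]
In the other direction, $T_P$ equals $T(P)$ on the vacuum and is always at least $m\ge T(P)-|P|$. Hence $T_P\ge T(P)-|P|\N\ge T(P)-\frac12H^f$, and \eqref{eq:square} gives $E_P\ge T(P)-2g^2I$. It remains to note that
\[
\frac{\Lambda-\kappa}{8\pi^2(1+4\mu^2)}\le I=\frac1{4\pi^2}\int_\kappa^\Lambda\frac{s^2\,ds}{s^2+\mu^2}\le\frac{\Lambda-\kappa}{4\pi^2},
\]
where the lower bound uses that $s\ge\frac12$ on the upper half of $[\kappa,\Lambda]$.
\end{proof}

\section{The Effective Velocity and the Mass Shell}\label{sec:velocity}

In this section $|P|<\frac12$. The second derivatives of $T$ are bounded, so $P\mapsto H_P-H_0$ is continuously differentiable in operator norm, with gradient $V(P)$. Since $E_P$ is an isolated simple eigenvalue, it is differentiable and obeys the Feynman--Hellmann formula
\begin{equation}\label{eq:FH}
\nabla E_P=\langle\Psi_P,V(P)\Psi_P\rangle .
\end{equation}

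We first show that hard mesons are present with high probability.

\begin{lem}\label{lem:void}
Let $u=\Psi_P$, or let $u=b(k)\Psi_P$ with $k$ outside a null set. Then
\[
\|\Pi_ru\|^2\le(r/\Lambda)^\beta\,\|u\|^2\qquad\text{for all }r\ge1 .
\]
In particular, $\|\Pi_0\Psi_P\|^2\le\|\Pi_1\Psi_P\|^2\le\Lambda^{-\beta}$.
\end{lem}

\begin{proof}
We may assume $r<\Lambda$. Annihilation operators commute and preserve pointwise inequalities. In both cases, therefore, \eqref{eq:lower} yields
\[
b(q_1)\cdots b(q_j)u\ge f(q_1)\cdots f(q_j)\,u\ge0
\]
for almost all $q_1,\dots,q_j$. Sorting the configurations by the number $j$ of mesons outside the ball of radius $r$, we find
\[
\|u\|^2=\sum_{j=0}^\infty\frac1{j!}\int_{|q_1|,\dots,|q_j|>r}dq_1\cdots dq_j\,\|\Pi_rb(q_1)\cdots b(q_j)u\|^2
\ge\|\Pi_ru\|^2\exp\Big(\int_{|q|>r}dq\,f(q)^2\Big).
\]
Since $\kappa\le1\le r$, and $s^2+\mu^2\le s^2(1+\mu^2)$ for $s\ge1$,
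\[
\int_{|q|>r}dq\,f(q)^2=\frac{g^2}{16\pi^2}\int_r^\Lambda\frac{s^2\,ds}{(s^2+\mu^2)^{3/2}}\ge c_1g^2\ln\frac\Lambda r\ge\beta\ln\frac\Lambda r .\qedhere
\]
\end{proof}

Next we bound the inverse kinetic energy away from the vacuum, uniformly in $m$.

\begin{lem}\label{lem:hardy}
$\ \langle\Psi_P,(1-\Pi_0)T_P^{-1}\Psi_P\rangle\le2g^2\Lambda^{-\beta/2}$.
\end{lem}

\begin{proof}
Put $\psi_k:=R_k\Psi_P$ for all $k\in\R^3$. By the resolvent identity, $k\mapsto\psi_k$ is continuously differentiable with
\[
\nabla_k\psi_k=R_k\big(V(P-k)-\nabla\omega(k)\big)R_k\Psi_P .
\]
The middle factor is multiplication by a vector of length at most $2$. So \eqref{eq:R} gives
\begin{equation}\label{eq:psi}
\|\psi_k\|\le2\,\omega(k)^{-1},\qquad\|\nabla_k\psi_k\|\le8\,\omega(k)^{-2}.
\end{equation}
At the configuration $(k_1,\dots,k_n)$, the operator $T_{P-k}^{-1}$ multiplies by at most $|k-y|^{-1}$, where $y=P-\sum_jk_j$. We apply Hardy's inequality
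\[
\int dk\,\frac{|\varphi(k)|^2}{|k-y|^{2}}\le4\int dk\,|\nabla\varphi(k)|^2\qquad(\varphi\in H^1(\R^3),\ y\in\R^3)
\]
in the variable $k$ at each fixed configuration, and integrate over the configurations. This gives
\begin{equation}\label{eq:hardy}
\int dk\,\|T_{P-k}^{-1}\psi_k\|^2\le4\int dk\,\|\nabla_k\psi_k\|^2\le256\,J,\qquad J:=\int dk\,\omega(k)^{-7/2}\le\frac{28\pi}{3},
\end{equation}
where we used $\omega(k)\ge\max\{1,|k|\}$. (To be precise, apply the inequality to $\eta(k/L)\psi_k$, where $\eta\in C_c^\infty$, $0\le\eta\le1$ and $\eta=1$ near $0$, and let $L\to\infty$. By \eqref{eq:psi} the term containing $\nabla\eta$ has $L^2$-norm $\mathcal{O}(L^{-1/2})$.)

Almost every non-empty configuration has exactly one meson of largest $|k|$. Singling it out gives the identity
\[
\langle\Psi_P,(1-\Pi_0)T_P^{-1}\Psi_P\rangle=\int dk\,\big\langle\Pi_{|k|}b(k)\Psi_P,\;T_{P-k}^{-1}b(k)\Psi_P\big\rangle .
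\]
By \eqref{eq:pull}, $b(k)\Psi_P=|g|v(k)\psi_k$. Lemma~\ref{lem:void} with $r=\omega(k)\ge\max\{1,|k|\}$ and \eqref{eq:psi} give
\[
\|\Pi_{|k|}b(k)\Psi_P\|\le\Big(\frac{\omega(k)}\Lambda\Big)^{\beta/2}\,\frac{2|g|v(k)}{\omega(k)} .
\]
We now use $v^2\le(16\pi^3\omega)^{-1}$, $\beta\le\frac12$, the Cauchy--Schwarz inequality and \eqref{eq:hardy}:
\[
\langle\Psi_P,(1-\Pi_0)T_P^{-1}\Psi_P\rangle\le\frac{g^2\Lambda^{-\beta/2}}{8\pi^3}\int dk\,\omega(k)^{-7/4}\,\|T_{P-k}^{-1}\psi_k\|\le\frac{2J}{\pi^3}\,g^2\Lambda^{-\beta/2}.
\]
Since $2J/\pi^3\le56/(3\pi^2)<2$, the claim follows.
\end{proof}

The main result now follows from the variational principle.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:velocity}}]
Set $Z:=\Lambda^{-\beta}$ and $M:=2g^2\Lambda^{-\beta/2}$. The Taylor remainder of $T$ satisfies
\[
0\le D(p,q):=T(p+q)-T(p)-q\cdot\nabla T(p)\le\frac{q^2}{2T(p)} .
\]
The first inequality is convexity, and the second is $2T(p)T(p+q)\le T(p)^2+T(p+q)^2$. Take $\Psi_P$ as a trial state for $H_{P+q}$. By \eqref{eq:FH},
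\[
E_{P+q}\le E_P+q\cdot\nabla E_P+\langle\Psi_P,D(P-P^f,q)\Psi_P\rangle .
\]
We estimate the last term by Lemma~\ref{lem:void} on the vacuum and by Lemma~\ref{lem:hardy} on its complement. For all $|P|<\frac12$ and all $q\in\R^3$ this gives
\begin{equation}\label{eq:key}
E_{P+q}\le E_P+q\cdot\nabla E_P+Z\,D(P,q)+\tfrac12Mq^2 .
\end{equation}

\noindent\textbf{Upper bound.} Choose $q=-2P$. Since $E_{-P}=E_P$ and $D(P,-2P)=2P^2/T(P)$,
\begin{equation}\label{eq:up}
P\cdot\nabla E_P\le Z\frac{P^2}{T(P)}+MP^2 .
\end{equation}

\noindent\textbf{Lower bound.} Use \eqref{eq:key} for the step from $0$ to $P$, where $\nabla E_0=0$ by symmetry, and for the step from $P$ to $2P$:
\begin{align*}
E_P&\le E_0+Z\big(T(P)-m\big)+\tfrac12MP^2,\\
E_{2P}&\le E_P+P\cdot\nabla E_P+Z\Big(T(2P)-T(P)-\frac{P^2}{T(P)}\Big)+\tfrac12MP^2 .
\end{align*}
Add the two lines and use $E_{2P}\ge E_0$. By convexity $T(2P)+m\ge2T(P)$, so that
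\[
T(2P)-m=\frac{4P^2}{T(2P)+m}\le\frac{2P^2}{T(P)} .
\]
Hence
\begin{equation}\label{eq:down}
-P\cdot\nabla E_P\le Z\Big(T(2P)-m-\frac{P^2}{T(P)}\Big)+MP^2\le Z\frac{P^2}{T(P)}+MP^2 .
\end{equation}
As $E_P$ depends only on $|P|$, we have $|P\cdot\nabla E_P|=|P|\,|\nabla E_P|$. Dividing \eqref{eq:up} and \eqref{eq:down} by $|P|$ proves \eqref{eq:main} for $P\ne0$. For $P=0$ both sides of \eqref{eq:main} vanish.
\end{proof}

\end{document}
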